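# Time-optimal conversion of bound photonic states by giant atoms in a topological waveguide QED setup

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photonic bound states of giant atoms in a Su-Schrieffer-Heeger waveguide can be moved and reshaped by sweeping through a level crossing in the gap. The time required grows exponentially with the distance $D$ between the atoms. Here, we show that a weak modulation of the same two atomic frequencies performs the task in a time linear in $D$, and we determine the best fidelity that any control can reach. Specifically, let the available time be $N$ photon flight times. For large $D$ in an open waveguide, the optimal fidelity is an exactly solvable staircase in $N$. It equals $1/4$ for $1<N<3$, rises at every odd $N$, and behaves as $1-(4+\pi)/N$ for large $N$. Tunable couplers cannot improve on it. The result covers the conversion of a splitting state into a combining state, shape-preserving transfer with only two atoms, and conversion between prescribed real photon profiles.

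## I. Introduction

An atom tuned into a band gap of a waveguide binds a photon cloud that does not radiate. In the Su-Schrieffer-Heeger (SSH) chain [1], such bound states have directional profiles and mediate unusual interactions, as has been predicted [2] and observed in superconducting circuits [3]. Giant atoms, which couple to the waveguide at several points [4], add control over the shape of the cloud [5,6].

Weng, Wang, and Wang recently made this control dynamical [7]. They showed numerically that a slow sweep through an in-gap level crossing turns the splitting state of one giant atom into the combining state of another. With three atoms they obtained shape-preserving transfer. The mechanism relies on the overlap of evanescent tails, so its duration grows exponentially with distance.

Faster transfer requires propagating photons. A single flight suffices when the emission is directional [8–10]. In a link closed at both ends, fast protocols and sharp time limits are known [11,12]. An open bidirectional waveguide is harder, because an atom radiates half of its excitation in the wrong direction and absorbs at most half of a one-sided pulse [13]. Guo *et al.* overcame this numerically with tunable couplings and a standing wave trapped between the nodes [14], and a related dark-state scheme exists for atomic mirrors [15]. For the slow deformation of an embedded bound state of one giant atom, Chang derived a leakage inversely proportional to the ramp time [16]. To our knowledge, the best fidelity attainable in a given time has not been determined for this geometry.

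In this paper, we determine it exactly in the limit of large separation, and we reach it using only the frequency control assumed in Ref. [7]. The protocol uses two existing ideas: sideband control by frequency modulation [17,18], and the reconstruction of controls from prescribed emitted fields [8,12]. The new results are the optimal sequence, its realization with fixed couplings, and a matching bound on all controls.

The paper proceeds as follows. Section II gives the model and the main result. Section III solves a finite optimization problem for a pulse that bounces between the atoms. Section IV realizes its solution in the SSH chain, and Sec. V proves that no control does better. Section VI treats particular photon shapes, and Sec. VII concludes.

## II. Model and Energy Spectrum

We consider one excitation on an infinite SSH chain,

$$
H_0=\sum_l\big(t_1|A,l\rangle\langle B,l|+t_2|A,l+1\rangle\langle B,l|+{\rm H.c.}\big),
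$$

with $t_1,t_2>0$ and $t_1\ne t_2$. Two giant atoms are attached to it,

$$
H(t)=H_0+\sum_{j=1,2}\Big[\omega_j(t)|e_j\rangle\langle e_j|+\big(\gamma_j(t)|\chi_j\rangle\langle e_j|+{\rm H.c.}\big)\Big].\tag{1}
$$

The coupling pattern $\chi_j$ is a real vector on finitely many sites, and we assume that its entries have a nonzero sum. The pattern of atom 2 is a fixed vector translated by $D$ cells to the right. The setup of Ref. [7] has $|\chi_j\rangle=g(|A,n_j\rangle+|B,m_j\rangle)$ and $\gamma_j=1$. The factors $\gamma_j(t)$ describe tunable couplers. We allow them in the upper bound but do not use them in the protocol.

The bands are $\pm\epsilon_k$ with $\epsilon_k=|t_1+t_2e^{ik}|$. The group velocity $v(E)$ has the maximum $\bar v=\min(t_1,t_2)$, so the shortest flight time is

$$\tau=D/\bar v .$$

At each energy inside a band there is a right-moving Bloch wave $|E,+\rangle$, and its complex conjugate $|E,-\rangle$ moves to the left. We normalize them by $\sum_\pm\int\frac{dE}{2\pi}|E,\pm\rangle\langle E,\pm|=1$. Since $\chi_j$ is real,

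$$
\langle\chi_j|E,\pm\rangle=f_j(E)\,e^{\pm i\theta_j(E)},\tag{2}
$$

where $f_j$ and $\theta_j$ are real and analytic inside each band, and $f_j$ may change sign. The two bands are branches of one algebraic function of $e^{ik}$, so $f_j$ vanishes identically on neither and has finitely many zeros. The phase $\Theta=\theta_2-\theta_1$ obeys $\Theta'=D/v(E)+O(1)$ away from the band edges.

Let $H_j$ describe the chain with atom $j$ alone, at $\gamma_j=1$ and at its idle frequency $\omega_j^0$. Its bound states outside the bands are the zeros of

$$
Q_j(E)=E-\omega_j^0-\Sigma_j(E),\qquad \Sigma_j(E)=\langle\chi_j|(E+i0-H_0)^{-1}|\chi_j\rangle .
$$

Inside the bands, ${\rm Im}\,Q_j=f_j^2$. Outside them $Q_j$ is increasing, so there is at most one zero below, one between, and one above the bands. We assume that the middle zero $E_j$ exists, and we call its normalized eigenvector the gap state $|\varphi_j\rangle$.

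The upper zero $\Lambda_j$ always exists. Indeed, $\chi_j$ overlaps the uniform Bloch wave at the top of the spectrum, and hence $\Sigma_j$ diverges there. We denote this upper bound state by $|\varphi_j^+\rangle$. The atomic weights of the two states are $Z_j=1/Q_j'(E_j)$ and $Z_j^+=1/Q_j'(\Lambda_j)$.

With both atoms present, the gap levels solve $Q_1Q_2=\Sigma_{12}^2$, where $\Sigma_{12}=\langle\chi_2|(E-H_0)^{-1}|\chi_1\rangle$. In the gap one has [2]

$$
|\Sigma_{12}|\propto e^{-D/\xi},\qquad \cosh\frac1\xi=\frac{t_1^2+t_2^2-E^2}{2t_1t_2}.
$$

The crossing used in Ref. [7] is therefore an avoided one, with splitting $2\sqrt{Z_1Z_2}\,|\Sigma_{12}|$ to leading order. Adiabatic passage needs a time at least of order $e^{D/\xi}$, and a linear sweep over a fixed range needs $e^{2D/\xi}$. For the ratio $t_1/t_2\approx2.36$ used there, each extra cell multiplies the latter time by about $5.6$ near the gap center.

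We now ask how well the task can be done in a time $T$. Let

$$
\mathcal F_{\max}(D,T)=\sup|\langle\varphi_2|U(T)|\varphi_1\rangle|^2 ,
$$

where $U$ is the propagator of Eq. (1). The supremum runs over all real integrable $\omega_j(t)$ and all complex $\gamma_j(t)$ with $|\gamma_j|\le\Gamma$, for any fixed $\Gamma\ge1$. To state the answer, define

$$
R(r)=\begin{cases}\dfrac1{2-r},&r\le1,\\[1mm] r,&r>1,\end{cases}\qquad
S_x(r)=\begin{cases}r,&r\le x,\\[1mm] \dfrac{x^2}{2x-r},&x<r<2x,\\[1mm] \infty,&r\ge2x.\end{cases}
$$

Put $F_0=0$. For $m\ge1$, let $F_m$ be the unique root $x\in(0,1)$ of

$$
R\circ(S_x\circ R)^{m-1}(0)=2x .\tag{3}
$$

**Main result.** *Let $m\ge0$ be an integer, and let $N>0$ satisfy $2m-1<N<2m+1$. Then*

$$
\lim_{D\to\infty}\mathcal F_{\max}(D,N\tau)=F_m .\tag{4}
$$

*For every $\varepsilon>0$ and all sufficiently large $D$, a fidelity above $F_m-\varepsilon$ is reached with $\gamma_j=1$ and $|\omega_j(t)-\omega_j^0|<\varepsilon$. The values $F_m$ increase strictly, and*

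$$
F_1=\frac14,\qquad 1-F_m=\frac{4+\pi}{2m}+O(m^{-2}).\tag{5}
$$

Thus atomic frequencies that idle in the gap never have to leave it. Below, constants may depend on $N$, $\Gamma$, and the fixed model parameters, but not on $D$. The symbol $O(D^{-\infty})$ means smaller than every power of $1/D$, and $\hat s(E)=\int s(t)e^{iEt}dt$.

Both halves of the proof use one propagation estimate. Choose a smooth filter $0\le h(E)\le1$ that is compactly supported inside the bands and equals one wherever $v(E)\ge\bar v/(2N+2)$. The kernel $K(t)=\langle\chi_2|e^{-iH_0t}|\chi_1\rangle$ is symmetric in the two atoms, and for $|t|\le(N+1)\tau$ it obeys

$$
\mathbb 1_{t\ge0}\,K(t)=\int\frac{dE}{2\pi}\,h^2f_1f_2\,e^{i\Theta-iEt}+O(D^{-\infty}).\tag{6}
$$

To see this, write both sides as Brillouin-zone integrals with smooth periodic amplitudes and phases $kD\mp\epsilon_kt$. For $t\ge0$, their difference contains only modes with signed velocity at most $\bar v/(2N+2)$, so the derivative of the phase is at least $D/2$. For $t<0$, the integral on the right has a phase derivative of at least $D$. Repeated integration by parts gives Eq. (6) in both cases.

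## III. Optimal Exchange Sequence

By Eq. (2), an atom radiates equally in both directions. Suppose it receives a pulse of amplitude $b$ and sends back a pulse of amplitude $a$. The wave escaping behind it then has amplitude at least $|b-a|$, so the atom gains at most

$$
b^2-a^2-(b-a)^2=2a(b-a).
$$

This picture suggests a finite problem, which we solve here. Sections IV and V prove that it governs the lattice dynamics.

Take real numbers $a_n,b_n$ for $n=0,\dots,2m-1$, with $b_0=0$, and set $\Delta_n=2a_n(b_n-a_n)$. Even $n$ refers to atom 1 and odd $n$ to atom 2. Let $\sum'$ run over the indices with the same parity as $n$. We maximize $F=\sum_{n\ \rm odd}\Delta_n$ subject to

$$
{\sum_{i\le n}}'\Delta_i\ge\begin{cases}-1,&n\text{ even},\\0,&n\text{ odd},\end{cases}
\qquad
{\sum_{1\le i\le n}}'\big(b_i^2-a_{i-1}^2\big)\le0 .\tag{7}
$$

The first condition keeps the populations nonnegative. The second says that a pulse may arrive late but never early. We show that the maximum is $F_m$.

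First, Eq. (3) has exactly one root. Its left side is continuous with values in $[1/2,\infty]$ and is nonincreasing in $x$. At $x=1$ it equals $m/(m+1)<2$. At the root, one further application of $S_x$ gives $\infty$, which shows that $F_{m+1}>F_m$.

Now put $x=F_m$ and $r_{2m}=0$. For $n=2m-1,\dots,1$, define $r_n=R(r_{n+1})$ for odd $n$ and $r_n=S_x(r_{n+1})$ for even $n$. Then $2x=r_1\ge r_2\ge\dots\ge r_{2m}=0$. Define also

$$
\lambda_n=\begin{cases}\min(x,r_{n+1}),&n\text{ even},\\ \max(1,r_{n+1}),&n\text{ odd}.\end{cases}
$$

These weights are nonincreasing within each parity, with $\lambda_0=x$ and $\lambda_{2m-1}=1$. For $n\ge1$ we have $2\lambda_n>r_{n+1}$ and $r_n=\lambda_n^2/(2\lambda_n-r_{n+1})$. Completing the square gives

$$
\lambda_n\Delta_n+r_{n+1}a_n^2-r_nb_n^2=-(2\lambda_n-r_{n+1})\Big(a_n-\frac{r_n}{\lambda_n}b_n\Big)^2 ,\tag{8}
$$

while $\lambda_0\Delta_0+r_1a_0^2=0$. Adding these relations, we find

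$$
\sum_{n=0}^{2m-1}\lambda_n\Delta_n\le\sum_{n=1}^{2m-1}r_n\big(b_n^2-a_{n-1}^2\big).\tag{9}
$$

We sum by parts within each parity and use Eq. (7). The right side is then at most zero, and the left side is at least $F-x$. Hence $F\le F_m$.

Equality holds in Eq. (9) for the sequence

$$
b_n=a_{n-1},\qquad a_n=\frac{r_n}{\lambda_n}\,a_{n-1}.\tag{10}
$$

For even $n$, this gives $\Delta_n\le0$, with $\Delta_n=0$ unless $\lambda_n=x$. For odd $n$, it gives $\Delta_n\ge0$, with $\Delta_n=0$ unless $\lambda_n=1$. Therefore $\sum_{\rm odd}\Delta_n=-x\sum_{\rm even}\Delta_n$. We choose $a_0$ so that $\sum_{\rm even}\Delta_n=-1$. Then Eq. (7) holds and $F=F_m$.

For $m=1$, Eq. (3) gives $F_1=1/4$. For $m=2$, it reduces to $4x^3-16x^2+8x-1=0$ with $1/4<x<1/2$, so $F_2\approx0.356$.

To obtain the large-$m$ law, put $\varepsilon=1-x$ and call one application of $S_x\circ R$ a round. Every round raises $r$ by at least $\varepsilon^2/8$, while $r$ stays below 2. Hence $\varepsilon\to0$ as $m\to\infty$. We count the rounds in three ranges.

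1. For $r<x$, the map $S_x$ is trivial and each round raises $1/(1-r)$ by one. Reaching $r=x+O(\varepsilon^2)$ takes $1/\varepsilon+O(1)$ rounds.
2. For $r=x+\varepsilon z$ with $0\le z\le1$, a round raises $z$ by $\varepsilon[z^2+(1-z)^2]+O(\varepsilon^2)$. It therefore raises $\arctan(2z-1)$ by $\varepsilon+O(\varepsilon^2)$. This range takes $\pi/(2\varepsilon)+O(1)$ rounds.
3. For $r>1$, the map $R$ is trivial and each round lowers $1/(r-x)$ by $1/x$. Going from $1/\varepsilon+O(1)$ down to $1/x$ takes $1/\varepsilon+O(1)$ rounds.

The total is $m=(4+\pi)/(2\varepsilon)+O(1)$, which proves Eq. (5).

Read forward in time, the three ranges describe the optimal strategy. The receiver first acts as a mirror while the sender builds up the pulse. The sender then feeds the pulse while the receiver drains it. Finally, the sender acts as a mirror while the receiver collects the remainder.

## IV. Manipulation of Photon Shape

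We now realize Eq. (10) for $m\ge1$, with $\gamma_j=1$ and $\omega_j(t)=\omega_j^0+\delta\omega_j(t)$. A real modulation creates sidebands on both sides of a level. For a gap state, the unwanted sideband may fall into the other band and radiate. We avoid this by lifting the excitation to the upper bound state before transferring it.

### A. Preparation process

We may assume that $H_j$ has no eigenvalue in the closed bands. Such an eigenvalue can lie only at a band edge or at a zero of $f_j$, and each of these finitely many positions fixes $\omega_j^0$. An arbitrarily small shift of $\omega_j^0$ removes it and changes $|\varphi_j\rangle$ arbitrarily little. Let $P$ project onto the remaining eigenvectors, of which there are at most three.

Apply $\delta\omega_j=(\kappa e^{i\Omega t}+{\rm c.c.})/W$ for a time $W=\sqrt D$. Let $V(t)$ be this perturbation in the interaction picture. Let $\bar V$ be its constant resonant part, which connects eigenvalues that differ by $\Omega$.

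Acting on an eigenvector of energy $E$, the integral $\int_0^t(V-\bar V)\,dt'$ weights each nonresonant spectral component $E'$ of $|e_j\rangle$ by at most a constant times $\sum_\pm\min\{1,(W|E'-E\pm\Omega|)^{-1}\}$. Dominated convergence then gives

$$
\sup_{t\le W}\Big\|\int_0^t(V-\bar V)P\,dt'\Big\|\to0 .
$$

The integrals of $\|V\|$ and $\|\bar V\|$ are bounded. One integration by parts in Duhamel's formula, as in Ref. [19], therefore shows that the evolution on the range of $P$ converges to $e^{-i\bar VW}$.

With $\Omega=\Lambda_j-E_j$ and $|\kappa|(Z_jZ_j^+)^{1/2}=\pi/2$, this pulse takes $|\varphi_j\rangle$ to $|\varphi_j^+\rangle$, up to a phase and an $o(1)$ error. The only exception occurs when the third eigenvalue equals $2E_j-\Lambda_j$. In that case a pulse at $\Omega$ empties the gap state into a superposition of the two outer states, and a second pulse at $2\Omega$ rotates this superposition into $|\varphi_j^+\rangle$.

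The other atom lies far outside the light cone during these pulses, so its effect is $O(D^{-\infty})$. Since $H_j$ is real, the time-reversed pulses map $|\varphi_j^+\rangle$ back to $|\varphi_j\rangle$.

### B. Transfer process

Choose a carrier $E_0$ in the upper band with $f_1(E_0)f_2(E_0)\neq0$. We take its velocity so close to $\bar v$ that $h=1$ near $E_0$ and $(2m-1)\bar v/v(E_0)<N$. Put $\tau_0=\Theta'(E_0)$.

Let $p(t)=w^{-1/2}\tilde p(t/w)$, where $\tilde p$ is a fixed smooth real function supported in $[0,1]$ and $\int p^2dt=1$. We take $w$ to be a small fixed fraction of $\tau$, so that $w<\tau_0$ and $(2m-1)\tau_0+w+4\sqrt D<N\tau$ for large $D$. Define $p_n(t)=p(t-n\tau_0)$ and $\zeta_n=(-e^{i\Theta(E_0)})^n$. The transfer occupies the interval $0\le t\le(2m-1)\tau_0+w$.

We construct an approximate solution and read off the control from it. For each atom we drop the index $j$, and sums run over its own values of $n$ in Eq. (10). We write $f=f(E_0)$, $\Omega=\Lambda-E_0$, and $\nu_l=\Lambda-l\Omega$. The trial amplitude and the modulation are

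$$
c(t)=\sum_{l=-2}^{1}C_l(t)e^{-i\nu_lt},\qquad
\delta\omega(t)=\mu_0+\big(\mu_1e^{i\Omega t}+\mu_2e^{2i\Omega t}+{\rm c.c.}\big).\tag{11}
$$

Only $\nu_1=E_0$ lies in a band. We prescribe

$$
C_1=\frac1f\sum_n\zeta_na_np_n,\qquad C_0=\sqrt{Z^+}\,y,\qquad
y^2=\delta+P^0+\sum_n\Delta_n\int_0^tp_n^2\,dt' ,\tag{12}
$$

where $P^0=1$ for atom 1 and $P^0=0$ for atom 2. The fixed number $0<\delta<1$ keeps $y\ge\sqrt\delta$. It belongs to the trial solution only.

The trial photon field has two parts. For $l\le0$ we use the localized field

$$
e^{-i\nu_lt}\big(C_lG_l-i\dot C_lG_l^2\big)|\chi\rangle,\qquad G_l=(\nu_l-H_0)^{-1}.
$$

It solves the photon equation up to the term $\ddot C_lG_l^2|\chi\rangle$. Its value at the atom is $[\Sigma(\nu_l)C_l+i\Sigma'(\nu_l)\dot C_l]e^{-i\nu_lt}$, and it is exponentially small at the other atom.

For $l=1$ we use the exact retarded field of the source $C_1e^{-iE_0t}|\chi\rangle$. For every $q$, the envelope obeys $|\hat C_1(u)|\le{\rm const}\cdot D^{1/2}(1+D|u|)^{-q}$, and hence

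$$
\int\big(|u|+Du^2\big)|\hat C_1(u)|\,du=O(D^{-3/2}).
$$

The function $\Sigma$ is smooth near $E_0$, locally integrable, and bounded at infinity. The radiated field at the emitting atom is therefore $\Sigma(E_0)C_1e^{-iE_0t}+O(D^{-3/2})$.

For the field arriving from the other atom, we use Eq. (6) and $\Theta(E_0+u)=\Theta(E_0)+\tau_0u+O(Du^2)$. This field is $Ie^{-iE_0t}+O(D^{-3/2})$, where

$$
I=if\sum_n\zeta_nb_np_n .\tag{13}
$$

All these estimates are uniform over the transfer interval.

We insert the fields into the atomic equation and match the frequencies $\nu_1,\nu_2,\nu_{-1},\nu_{-2},\nu_0$ in turn:

$$
\begin{aligned}
Q(E_0)C_1&=\mu_1C_0+I,\\
0&=\mu_1C_1+\mu_2C_0,\\
Q(\nu_{-1})C_{-1}&=\mu_1^*C_0,\\
Q(\nu_{-2})C_{-2}&=\mu_1^*C_{-1}+\mu_2^*C_0,\\
i\dot C_0/Z^+&=\mu_0C_0+\mu_1^*C_1+\mu_1C_{-1}.
\end{aligned}\tag{14}
$$

Since $C_0>0$ and $Q(\nu_{-1}),Q(\nu_{-2})>0$, these lines successively define $\mu_1,\mu_2,C_{-1},C_{-2}$, and $\mu_0$. The tone $\mu_2$ cancels the only other sideband that could radiate at this order.

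The modulation is physical only if $\mu_0$ is real. To check this, multiply the last line by $C_0$ and take the imaginary part. The product $\mu_1C_{-1}C_0$ is real and ${\rm Im}\,Q(E_0)=f^2$, so the condition becomes

$$
y\dot y={\rm Im}\big[(Q(E_0)C_1-I)^*C_1\big]=\sum_na_n(b_n-a_n)\,p_n^2 .
$$

This is exactly the choice made in Eq. (12).

The quantities $C_1,I,\mu_1,C_{-1}$ are $O(D^{-1/2})$. The quantities $\mu_0,\mu_2,C_{-2},\dot C_0$ are $O(D^{-1})$, and each further time derivative gains a factor $1/D$. Every term not matched in Eq. (14) is therefore $O(D^{-3/2})$. The trial vector thus solves the Schrödinger equation with a residual of that norm. Over a time $O(D)$, Duhamel's formula bounds the accumulated error by $O(D^{-1/2})$.

Initially the trial vector is $\sqrt{1+\delta}\,|\varphi_1^+\rangle+\sqrt\delta\,|\varphi_2^+\rangle$, which lies within $2\sqrt\delta$ of $|\varphi_1^+\rangle$. At the end, it consists of the two upper bound states and free wave packets. On any site, these packets have amplitude at most ${\rm const}\cdot\int dE\,|\hat C_1(E-E_0)|/v(E)=O(D^{-1/2})$. Their overlap with the exponentially localized state $|\varphi_2^+\rangle$ is of the same order.

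The true evolution therefore satisfies

$$
|\langle\varphi_2^+|U|\varphi_1^+\rangle|\ge\sqrt{F_m+\delta}-2\sqrt\delta-O(D^{-1/2}).\tag{15}
$$

We precede the transfer by the preparation of atom 1 and follow it by the reversed preparation of atom 2. Any remaining time is spent idle, where $|\varphi_2\rangle$ is stationary up to exponentially small errors. At fixed $\delta$, all modulation amplitudes are $O(D^{-1/2})$. Taking $D\to\infty$ and then $\delta\to0$ proves that $F_m$ is attained as stated.

## V. Limit on Arbitrary Controls

We now show that no control exceeds $F_m$ as $D\to\infty$. The controls may be strong and fast, and they may populate both bands and the band edges. All error terms below are uniform in the control.

We first reduce the problem to bare atoms. Before the protocol, keep $\gamma_2=0$ and raise $\gamma_1$ smoothly from 0 to 1 in a time $W=\sqrt D$, with $\omega_1=E_1-\gamma_1^2\Sigma_1(E_1)$. Along this path $E_1$ remains a simple isolated eigenvalue. The adiabatic theorem [20] states that such an eigenvector is followed, up to a phase, with error $O(1/W)$. Thus $|e_1\rangle$ is mapped to $|\varphi_1\rangle$.

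We append the reverse process for atom 2 and then leave both atoms decoupled. It now suffices to bound the population $|c_2|^2$ after the time $T'=N\tau+2W$, starting from $|e_1\rangle$.

Let $s_j=\gamma_jc_j$, a bounded function supported in $[0,T']$. The photon field is $\psi_1+\psi_2$, with

$$
|\psi_j(t)\rangle=-i\int_0^te^{-iH_0(t-t')}|\chi_j\rangle\,s_j(t')\,dt' .
$$

Writing $\bar\jmath$ for the other atom, the Schrödinger equation gives the exact balance

$$
\frac{d}{dt}\big(|c_j|^2+\|\psi_j\|^2\big)=2\,{\rm Im}\big(s_j^*\langle\chi_j|\psi_{\bar\jmath}\rangle\big).\tag{16}
$$

Define the outgoing and incoming signals by

$$
\hat\alpha_j=hf_j\hat s_j,\qquad \hat\beta_j=e^{i\Theta}\hat\alpha_{\bar\jmath}.
$$

Their $L^2$ norms are $O(\sqrt D)$. Let $\alpha_j^t$ be the outgoing signal obtained when $s_j$ is cut off at time $t$.

By Eq. (2), $\|\psi_j(t)\|^2\ge2\|\alpha_j^t\|^2$. By Eq. (6), the right side of Eq. (16) integrates to $-2\,{\rm Re}\langle\alpha_j^t,\beta_j\rangle+O(D^{-\infty})$. With $P_1^0=1$ and $P_2^0=0$, we obtain

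$$
|c_j(t)|^2+2\|\alpha_j^t\|^2+2\,{\rm Re}\langle\alpha_j^t,\beta_j\rangle\le P_j^0+o(1).
$$

The filter $hf_j$ has a rapidly decaying time kernel that does not depend on $D$. Up to $O(D^{-\infty})$ in $L^2$, the signal $\alpha_j^t$ therefore equals $\alpha_j$ before $t-W$ and vanishes after $t+W$. In between, we use $2|\alpha|^2+2\,{\rm Re}\,\alpha^*\beta\ge-|\beta|^2/2$. Shifting $t$ by $W$, we find for all $t$

$$
|c_j(t+W)|^2+2\int_{-\infty}^t\!\big(|\alpha_j|^2+{\rm Re}\,\alpha_j^*\beta_j\big)
\le P_j^0+\frac12\int_t^{t+2W}\!|\beta_j|^2+o(1).\tag{17}
$$

The second ingredient is causality. Fix $\eta>0$ with $(2m+1)(1-\eta)-\eta>N$, and put $\tau'=(1-\eta)\tau$. Define $\mathcal A_j(t)=\int_{-\infty}^t|\alpha_j|^2$ and $\mathcal B_j(t)=\int_{-\infty}^t|\beta_j|^2$. Then

$$
\mathcal B_j(t)\le\mathcal A_{\bar\jmath}(t-\tau')+o(1).\tag{18}
$$

To prove this, take a smooth cutoff $0\le\tilde h\le1$ that is compactly supported inside the bands and equals one on the support of $h$. The signal $\beta_j$ is obtained from $\alpha_{\bar\jmath}$ by the multiplier $\tilde he^{i\Theta}$, which is a contraction. For delays $u\le\tau'$ we have $\Theta'-u\ge{\rm const}\cdot(D+|u|)$. Integration by parts shows that the kernel at these delays is smaller than every inverse power of $D+|u|$. Up to time $t$, the signal $\beta_j$ thus depends only negligibly on $\alpha_{\bar\jmath}$ after $t-\tau'$, and Eq. (18) follows.

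These two inequalities keep the signals bounded. Using $2|\alpha\beta|\le|\alpha|^2+|\beta|^2$ in Eq. (17), and then Eq. (18), we get

$$
\mathcal A_j(t)\le3+\tfrac32\,\mathcal A_{\bar\jmath}(t-\tau'+2W).
$$

Since $\mathcal A_j(-W)=o(1)$, a bounded number of iterations gives $\mathcal A_j,\mathcal B_j=O(1)$ for $t\le(2m+2)\tau$.

Now introduce the times $T_n=T_0+n\tau'$ for $0\le n\le2m+1$, with $T_0\in[-\eta\tau,-\eta\tau/2]$. For large $D$ we have $T_{2m+1}>T'$. Averaged over $T_0$, the sum of all the terms $\int_{T_n}^{T_n+2W}|\beta_j|^2$ is $O(W/\tau)$. We can therefore choose $T_0$ so that the last integral in Eq. (17) is $o(1)$ at every $T_n$.

We have $\mathcal A_j(T_0)=o(1)$, so Eq. (18) gives $\mathcal B_2(T_1)=o(1)$. Equation (17) then gives $\mathcal A_2(T_1)=o(1)$ and $|c_2(T_1+W)|^2=o(1)$, which settles the case $m=0$. A second use of Eq. (18) gives $\mathcal B_1(T_2)=o(1)$.

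For $m\ge1$ and $0\le n\le2m-1$, define

$$
a_n^2=\int_{T_n}^{T_{n+2}}|\alpha_j|^2dt,\qquad b_n^2=\int_{T_n}^{T_{n+2}}|\beta_j|^2dt,
$$

with $a_n,b_n\ge0$, and with $j=1$ for even $n$ and $j=2$ for odd $n$. These numbers are bounded, and $b_0=o(1)$.

Evaluate Eq. (17) at $T_{n+2}$ and apply the Cauchy-Schwarz inequality in each window. The result is

$$
|c_j(T_{n+2}+W)|^2\le P_j^0+{\sum_{i\le n}}'\Delta_i+o(1).\tag{19}
$$

This is the first constraint in Eq. (7), up to $o(1)$. Equation (18) at $T_{n+2}$ gives the second. For $n=2m-1$, Eq. (19) also bounds the final population of atom 2 by $\sum_{\rm odd}\Delta_n+o(1)$.

Finally, take a sequence of separations and controls whose fidelities approach the upper limit. Along a subsequence the numbers $a_n,b_n$ converge, and their limits satisfy Eq. (7) exactly. Section III then gives $\limsup\mathcal F_{\max}\le F_m$. Together with Eq. (15), this proves the main result.

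## VI. Shape-preserving and Prescribed-shape Transfer

The optimum in Eq. (4) depends on neither the coupling patterns nor the gap energies. The splitting and combining states of Ref. [7] are the gap states of two-leg atoms with $m_1-n_1=2$ and $m_2-n_2=1$. For any pair of gap states, including these, the shortest time $T_\varepsilon$ that reaches infidelity $\varepsilon$ obeys

$$
T_\varepsilon=\Big[\frac{4+\pi}{\varepsilon}+O(1)\Big]\frac{D}{\min(t_1,t_2)}\tag{20}
$$

once $D$ is sufficiently large for the given $\varepsilon$. The $O(1)$ term is bounded as $\varepsilon\to0$. No level crossing is needed, and no condition on the parity of the atom sizes arises.

If the two atoms have the same pattern and idle frequency, $|\varphi_2\rangle$ is the translate of $|\varphi_1\rangle$. Shape-preserving transfer therefore needs only two atoms and has the same optimal time.

Atoms with more legs give access to other shapes. Let $|\phi\rangle$ be any real photon profile on finitely many sites whose entries have a nonzero sum, and let $E$ lie in the gap. Inverting the resolvent form of the bound state [6], we choose

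$$
|\chi\rangle=(E-H_0)|\phi\rangle,\qquad \omega^0=E-\langle\chi|\phi\rangle .
$$

Direct substitution shows that $|e\rangle+|\phi\rangle$ is an eigenvector with energy $E$. The entries of $\chi$ sum to $(E-t_1-t_2)$ times those of $\phi$, so our assumptions hold. Equations (4) and (20) thus apply to the conversion of any such profile into any other.

The results also hold on a ring of $L\ge(N+2)D$ cells. The periodic sum of the infinite-chain solution solves the ring problem, except for the field at the periodic images of the atoms. These images lie outside the light cone and contribute $O(D^{-\infty})$. On shorter rings the escaping radiation returns, and our upper bound does not apply.

## VII. Conclusion

We have determined the optimal fidelity for converting the gap state of one giant atom into that of a distant one in an open SSH waveguide. Weak frequency modulation reduces the transfer time from exponential to linear in the distance. At large separation, the optimal fidelity is the staircase defined by Eq. (3), with infidelity approaching $(4+\pi)\tau/T$. Stronger modulation and tunable couplers cannot improve on it. Doing better requires a change of hardware, such as directional couplings, end mirrors, or additional atoms.

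The ingredients of the protocol are available in superconducting circuits, where SSH waveguides [3], giant atoms [4], dynamical control of bound states [21], and parametric photon shaping [17] have been demonstrated. Our statements concern the lossless model, and they take $D\to\infty$ at fixed $T/\tau$. We have not estimated the separation at which this regime sets in, and we make no claim of an advantage on the short rings simulated in Ref. [7]. Finite-distance corrections and intrinsic loss remain to be studied.

## References

[1] W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

[2] M. Bello, G. Platero, J. I. Cirac, and A. González-Tudela, Sci. Adv. **5**, eaaw0297 (2019).

[3] E. Kim *et al.*, Phys. Rev. X **11**, 011015 (2021).

[4] B. Kannan *et al.*, Nature **583**, 775 (2020).

[5] X. Wang, T. Liu, A. F. Kockum, H.-R. Li, and F. Nori, Phys. Rev. Lett. **126**, 043602 (2021).

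[6] L. Leonforte *et al.*, arXiv:2402.10275.

[7] M. Weng, G. Wang, and Z. Wang, arXiv:2604.14660.

[8] J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. **78**, 3221 (1997).

[9] B. Kannan *et al.*, Nat. Phys. **19**, 394 (2023).

[10] O. Diekmann *et al.*, arXiv:2605.12018.

[11] H. Jiang, C. Barahona-Pascual, and J. J. García-Ripoll, arXiv:2603.19064.

[12] X. Deng *et al.*, arXiv:2612.33283.

[13] Y. Wang, J. Minář, L. Sheridan, and V. Scarani, Phys. Rev. A **83**, 063842 (2011).

[14] X. Guo *et al.*, arXiv:2512.06365.

[15] P.-O. Guimond, A. Grankin, D. V. Vasilyev, B. Vermersch, and P. Zoller, Phys. Rev. Lett. **122**, 093601 (2019).

[16] Y. Chang, arXiv:2606.17685.

[17] X. Li *et al.*, arXiv:2405.01464.

[18] A. R. Legón, P. Orellana, and A. Norambuena, arXiv:2609.32125.

[19] D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).

[20] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).

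[21] C. Castillo-Moreno *et al.*, arXiv:2404.05547.
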